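\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Arbitrary Output States and the Speed Limit for Quantum Transfer in a Spin Lattice of Triangular Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An excitation is placed at the apex of a triangular domain of the square lattice, with static nearest-neighbor $XX$ couplings and magnetic fields. It is shown that every one-excitation state can be obtained exactly as output. Let $T$ be the transfer time and $W$ the width of the one-excitation spectrum. For every real state that extends to distance $r$ from the apex, the least possible value of $WT$ is $\pi r$. For every complex state on the hypotenuse, at distance $N$, it lies in $[\pi N,\pi(N+1))$. Explicit optimal couplings are given for all probability distributions on the hypotenuse. The known bivariate Krawtchouk transfer yields a binomial output with $WT=2\pi N$.
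\end{abstract}

\maketitle

This letter determines which states can be produced from an excitation at the apex of a triangular spin lattice, and addresses how fast this can be done without external control. Miki, Tsujimoto, Vinet and Zhedanov \cite{MTVZ} found couplings that carry the excitation with probability $1$ to the hypotenuse, where it is binomially distributed. We prove that the binomial law can be replaced by any distribution on the whole lattice. At equal spectral width, half of their time is enough, and this cannot be improved.

The model to keep in mind is the $XX$ chain of $N+1$ sites with couplings and one-excitation spectrum \cite{Christandl,Albanese}
\begin{equation}\label{chain}
b_n=\tfrac12\sqrt{n(N+1-n)},\qquad x_s=s-\tfrac N2,
\end{equation}
where $s=0,\dots,N$. Its eigenvectors are given by the Krawtchouk polynomials $K_0=1,K_1,\dots,K_N$, defined by
\begin{equation}\label{rec}
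xK_n(x)=b_{n+1}K_{n+1}(x)+b_nK_{n-1}(x)
\end{equation}
for $n<N$. At the points $x_s$, this relation also holds for $n=N$, with $b_{N+1}=0$. Perfect state transfer (PST) between the two ends comes from the mirror property
\begin{equation}\label{mirror}
K_n(x_s)=(-1)^{N-s}K_{N-n}(x_s).
\end{equation}

In two dimensions, later work has mostly followed the route of special functions. Binomial outputs with a bias appear in \cite{Genest}, and lattices with PST between corners in \cite{Post,Hamming,Hahn}. For chains, Kay \cite{Kay1} posed the problem of generating an arbitrary one-excitation state. He approximated the real states that have no consecutive zeros, and inferred exact solutions by continuity. In \cite{Kay2} he used PST spectra such as (\ref{chain}) to reach various few-site targets analytically and other targets numerically. Arbitrary states have been generated with the help of timed pulses \cite{Moradi}, and static designs exist for $W$ states \cite{Romeiro}. Our approach is topological, and it also proves that Kay's problem always has an exact solution.

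We proceed as follows. After describing the lattice and stating the results, we derive the lower bounds on the transfer time. The upper bounds are then obtained from the degree of the map that sends a Hamiltonian to its output. Next we treat states with unrestricted phases. We finish with closed formulas for the couplings when the output lies on the hypotenuse.

The sites are the $M=\binom{N+2}{2}$ pairs $\alpha=(i,j)$ of nonnegative integers with $|\alpha|=i+j\le N$, where $N\ge1$. The apex is $0=(0,0)$ and the hypotenuse is the set $|\alpha|=N$. As in \cite{MTVZ}, we take
\begin{align}
H=\sum_{i+j\le N}\Bigl[&\frac{I_{i+1,j}}{2}(\sigma^x_{i,j}\sigma^x_{i+1,j}+\sigma^y_{i,j}\sigma^y_{i+1,j})\nonumber\\
+&\frac{J_{i,j+1}}{2}(\sigma^x_{i,j}\sigma^x_{i,j+1}+\sigma^y_{i,j}\sigma^y_{i,j+1})\nonumber\\
+&\frac{B_{i,j}}{2}(\sigma^z_{i,j}+1)\Bigr],\label{ham}
\end{align}
with real coefficients and no bonds leaving the triangle. Let $|\alpha)$ be the state whose only spin up is at $\alpha$. From now on $H$ denotes the restriction of (\ref{ham}) to these states. It is a real symmetric $M\times M$ matrix, with the fields on the diagonal and the couplings at the nearest-neighbor positions. We write $W$ for the difference between its largest and smallest eigenvalues, and $\|H\|$ for its operator norm.

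We say that $H$ generates the unit vector $c=\sum_\alpha c_\alpha|\alpha)$ in time $T$ if $e^{-\ii TH}|0)$ equals $c$ up to a global phase. Since $H$ can be rescaled, the relevant quantity is
\begin{equation}
\tau(c)=\inf WT,
\end{equation}
the infimum being over all such $H$ and $T$. (See \cite{Song} for PST times under a bound on the width.) A finite infimum is attained: one can fix $T$, center the spectrum at $0$ and use compactness. The transfers of \cite{MTVZ,Genest} have $WT=2\pi N$.

Let $r$ be the largest $|\alpha|$ with $c_\alpha\ne0$; the case $r=0$ is trivial and will be left aside. Call a site even or odd according to the parity of $r-|\alpha|$. We shall prove three statements.

(I) \emph{Let $0\le\varphi<\pi$. Suppose that, after multiplication of $c$ by a global phase, its nonzero amplitudes satisfy, modulo $\pi$,}
\begin{equation}\label{sectors}
\arg c_\alpha\in
\begin{cases}
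[-\varphi/2,\ \varphi/2] & \text{for $\alpha$ even},\\
[\varphi/2,\ \pi-\varphi/2] & \text{for $\alpha$ odd}.
\end{cases}
\end{equation}
\emph{Then $c$ is generated with}
\begin{equation}\label{upper}
WT\le\pi r+\varphi.
\end{equation}
\emph{If $c$ vanishes nowhere on the hypotenuse, this can be done with all the couplings of the lattice nonzero.}

(II) \emph{Every real state satisfies}
\begin{equation}\label{real}
\tau(c)=\pi r.
\end{equation}
\emph{Every complex state on the hypotenuse satisfies}
\begin{equation}\label{hyp}
\pi N\le\tau(c)<\pi(N+1),
\end{equation}
\emph{with $\tau(c)=\pi N$ if and only if $c$ is real up to a global phase.}

(III) \emph{Every one-excitation state can be generated, and $\sup_c\tau(c)$ is finite for each $N$.}

For $\varphi=0$, condition (\ref{sectors}) asks that $c$ be real on the even sites and imposes nothing on the odd ones. For a state on the hypotenuse, it always holds with some $\varphi<\pi$, because finitely many points of $\mathbb R/\pi\mathbb Z$ lie in an arc shorter than $\pi$. The upper bounds in (II) therefore follow from (I).

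We begin with the lower bounds. Suppose that $H$ generates $c$ in time $T$. Let $w_\lambda$ be the squared norm of the projection of $|0)$ on the eigenspace of $\lambda$, and let $\Lambda$ be the set of eigenvalues with $w_\lambda>0$. We use repeatedly that a polynomial of degree $n$ in $H$ moves an excitation by at most $n$ steps.

For real $c$, the argument is the eigenvalue count familiar from PST (compare \cite{Kay3,Kay2}). The numbers $e^{-\ii T\lambda}$, $\lambda\in\Lambda$, agree up to sign, so the points of $\Lambda$ are at least $\pi/T$ apart. By interpolation, $c=p(H)|0)$ with $\deg p\le|\Lambda|-1$. Hence $|\Lambda|\ge r+1$ and $WT\ge\pi r$.

Now let $c$ be any state on the hypotenuse. Then $(0|p(H)e^{-\ii TH}|0)=0$ whenever $\deg p<N$. Put $y_\lambda=T(\lambda-\min\Lambda)+\delta$ with $\delta$ real. Multiplying by a phase and taking imaginary parts gives
\begin{equation}\label{signs}
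\sum_{\lambda\in\Lambda}w_\lambda\,\sin y_\lambda\prod_{k=1}^{N-1}(k\pi-y_\lambda)=0.
\end{equation}
On $[0,N\pi]$, the function $\sin y\prod_k(k\pi-y)$ is nonnegative and vanishes only at the multiples of $\pi$. If $WT<\pi N$, a small $\delta>0$ makes all the terms of (\ref{signs}) nonnegative and the first one positive, which is impossible. If $WT=\pi N$, the choice $\delta=0$ forces every $y_\lambda$ to be a multiple of $\pi$, so that $c$ is real up to a phase. This reduces (II) to (I).

We turn to (I). By decoupling the sites with $|\alpha|>r$ and giving them zero field, we may assume that $r=N$. Conjugating $H$ by a diagonal matrix of signs preserves its spectrum and changes the signs of the $c_\alpha$ at will. We may thus also assume that (\ref{sectors}) holds as written, without reduction modulo $\pi$. Let $\mathcal C$ be the closed convex cone of vectors with this property. Set $T=\pi$ and
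\begin{equation}
g(x)=e^{\ii\pi(N/2-x)},\qquad F(H)=g(H)|0).
\end{equation}
We have to solve $F(H)=c$ with $\|H\|\le N/2+\varphi/2\pi$.

The key observation is that the norm of a solution cannot lie just above this value. Suppose that the couplings of $H$ are nonnegative, that the positive ones connect all the sites, and that $F(H)=c\in\mathcal C$. Then
\begin{equation}\label{barrier}
\|H\|\le\frac{N+1}{2}\quad\Longrightarrow\quad\|H\|\le\frac N2+\frac{\varphi}{2\pi}.
\end{equation}
Indeed, by the Perron--Frobenius theorem, the largest eigenvalue $\lambda_+$ has an eigenvector $v$ with positive entries, and
\begin{equation}
e^{\ii\pi(N/2-\lambda_+)}\,v_0=\sum_\alpha v_\alpha c_\alpha .
\end{equation}
The right side lies in the closed half-plane of arguments $[-\varphi/2,\pi-\varphi/2]$. If $N/2+\varphi/2\pi<\lambda_+\le(N+1)/2$, the left side has its argument in $[-\pi/2,-\varphi/2)$, a contradiction.

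The lattice is bipartite, so the smallest eigenvalue $\lambda_-$ has an eigenvector with entries $(-1)^{|\alpha|}\tilde v_\alpha$, where $\tilde v_\alpha>0$. This gives
\begin{equation}
e^{-\ii\pi(N/2+\lambda_-)}\,\tilde v_0=\sum_{\alpha\ \mathrm{even}}\tilde v_\alpha c_\alpha-\sum_{\alpha\ \mathrm{odd}}\tilde v_\alpha c_\alpha .
\end{equation}
The right side now lies in the half-plane of arguments $[\varphi/2-\pi,\varphi/2]$. If $N/2+\varphi/2\pi<-\lambda_-\le(N+1)/2$, the left side has its argument in $(\varphi/2,\pi/2]$. This is again impossible, and (\ref{barrier}) is proved.

We now choose a family of Hamiltonians with as many parameters as there are equations. Define the parent $\alpha'$ of a site $\alpha=(i,j)\ne0$ to be $(i,j-1)$ if $j>0$, and $(i-1,0)$ if $j=0$. The bonds $\alpha'\alpha$ form a spanning tree, shaped like a comb, whose leaves are the sites of the hypotenuse. Let $t_\alpha$ be the coupling on the bond $\alpha'\alpha$, and set the other couplings to zero. Together with the fields, this gives $2M-1$ real parameters. The set
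\begin{equation}
\Omega=\Bigl\{H:\ \text{all } t_\alpha>0,\ \ \|H\|<\frac{N+1}{2}\Bigr\}
\end{equation}
is open and bounded in $\mathbb R^{2M-1}$, and $F$ maps $\overline\Omega$ to the unit sphere $S^{2M-1}$ of $\mathbb C^M$.

For $c\notin F(\partial\Omega)$, the Brouwer degree $\deg(F,\Omega,c)$ is defined. We need three of its standard properties \cite{Degree}. It does not change when $F$ and $c$ are deformed continuously with $c$ outside $F(\partial\Omega)$. It equals $\pm1$ if $c$ has a single preimage and the differential of $F$ is invertible there. If it is nonzero, then $c\in F(\Omega)$.

Let $\mathcal C^*$ consist of the unit vectors of $\mathcal C$ that vanish nowhere on the hypotenuse. Suppose that $H\in\overline\Omega$ and $F(H)\in\mathcal C^*$. No $t_\alpha$ is zero, since otherwise some leaf would be cut off from the apex. Then (\ref{barrier}) applies and gives $H\in\Omega$. Thus $\mathcal C^*$ does not meet $F(\partial\Omega)$. Moreover, every $c\in\mathcal C^*$ is joined within $\mathcal C^*$, by a normalized segment, to the uniform state
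\begin{equation}
c^0=\frac{1}{\sqrt{N+1}}\sum_{|\alpha|=N}|\alpha).
\end{equation}
The degree is therefore constant on $\mathcal C^*$, and it is enough to compute it at $c^0$.

One preimage of $c^0$ comes from the usual projection of a layered graph on a chain \cite{Christandl}. Let $q_\alpha>0$ be the fraction of the leaves that belong to the subtree rooted at $\alpha$, and define $H^0$ by
\begin{equation}\label{H0}
t_\alpha=b_{|\alpha|}\sqrt{q_\alpha/q_{\alpha'}},\qquad B_\alpha=0.
\end{equation}
We have $q_\alpha=\sum_{\beta'=\alpha}q_\beta$ for $|\alpha|<N$. It follows that $H^0$ acts as the chain (\ref{chain}) on the orthonormal vectors $\sum_{|\alpha|=n}\sqrt{q_\alpha}\,|\alpha)$, $n=0,\dots,N$. Since $g(x_s)=(-1)^{N-s}=K_N(x_s)$, we get $F(H^0)=c^0$. The two extreme eigenvectors of $H^0$ do not vanish at the apex, so their eigenvalues are among the $x_s$. Hence $\|H^0\|=N/2$ and $H^0\in\Omega$.

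We claim that there is a constant $C$, depending only on $N$, such that
\begin{equation}\label{rigid}
\|H-H^0\|\le C\,\|F(H)-c^0\|\qquad\text{for all }H\in\overline\Omega.
\end{equation}
Write $\eta=\|F(H)-c^0\|$; all the terms $O(\eta)$ below are uniform on $\overline\Omega$. On the interval $|x|\le(N+1)/2$, the zeros of $\operatorname{Im}g$ are the $x_s$, and they are simple. A fixed smooth function $f$ that vanishes at every $x_s$ is therefore bounded there by a multiple of $|\operatorname{Im}g|$. As $H$ and $c^0$ are real, $\|(\operatorname{Im}g)(H)|0)\|\le\eta$, and the spectral theorem gives
\begin{equation}\label{small}
f(H)|0)=O(\eta).
\end{equation}

Put $u_n=K_n(H)|0)$. We apply (\ref{small}) to the relations (\ref{rec}) and (\ref{mirror}), taking $f=K_n-gK_{N-n}$ for the latter. For $0\le n\le N$, the result is
\begin{align}
Hu_n&=b_{n+1}u_{n+1}+b_nu_{n-1}+O(\eta),\label{urec}\\
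u_n&=K_{N-n}(H)\,c^0+O(\eta),\label{umirror}
\end{align}
and (\ref{urec}) is exact when $n<N$. By its definition, $u_n$ vanishes on the sites with $|\alpha|>n$. By (\ref{umirror}), it is $O(\eta)$ on those with $|\alpha|<n$.

For $|\alpha|=n$, let $a_\alpha$ be the entry of $u_n$ at $\alpha$. The $\alpha$ components of (\ref{urec}) with indices $n-1$, $n$ and $n+1$ read
\begin{align}
t_\alpha a_{\alpha'}&=b_na_\alpha &&(n>0),\label{e1}\\
B_\alpha a_\alpha&=O(\eta),\label{e2}\\
\sum_{\beta'=\alpha}t_\beta a_\beta&=b_{n+1}a_\alpha+O(\eta)&&(n<N).\label{e3}
\end{align}
Multiplying (\ref{e3}) by $a_\alpha$ and using (\ref{e1}) at each $\beta$, we find
\begin{equation}
a_\alpha^2=\sum_{\beta'=\alpha}a_\beta^2+O(\eta).
\end{equation}
Since $u_N=c^0+O(\eta)$, induction from the leaves gives $a_\alpha^2=q_\alpha+O(\eta)$ at every site. By (\ref{e1}) and $a_0=1$, all the $a_\alpha$ are nonnegative, so $a_\alpha=\sqrt{q_\alpha}+O(\eta)$. Substitute this in (\ref{e1}) and (\ref{e2}), and recall that $t_\alpha$ and $B_\alpha$ are bounded on $\overline\Omega$. They then differ from the values (\ref{H0}) by $O(\eta)$, which is (\ref{rigid}).

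Inequality (\ref{rigid}) shows that $H^0$ is the only preimage of $c^0$. It also shows that the differential of $F$ at $H^0$ is injective, and hence invertible, the dimensions being equal. Therefore
\begin{equation}
\deg(F,\Omega,c)=\pm1\qquad\text{for all }c\in\mathcal C^*.
\end{equation}
Every $c\in\mathcal C^*$ is thus $F(H)$ for some $H\in\Omega$, and (\ref{barrier}) gives $WT\le2\pi\|H\|\le\pi N+\varphi$. Any unit vector $c\in\mathcal C$ is the limit, as $\epsilon\downarrow0$, of the normalized vectors $c+\epsilon c^0$, which belong to $\mathcal C^*$. By compactness, it is generated within the same bound.

It remains to switch on the other bonds when $c\in\mathcal C^*$. Let $E$ be the adjacency matrix of the bonds outside the comb. For small $\epsilon>0$, the map $H\mapsto F(H+\epsilon E)$ still has degree $\pm1$ at $c$, so $F(H_\epsilon+\epsilon E)=c$ for some $H_\epsilon\in\Omega$. Every limit point of $H_\epsilon$ solves $F(H)=c$ and so lies in $\Omega$. Hence $\|H_\epsilon+\epsilon E\|<(N+1)/2$ for small $\epsilon$. All the couplings of $H_\epsilon+\epsilon E$ are positive, and (\ref{barrier}) applies to it. This completes the proof of (I) and (II).

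We come to (III), where the phases are unrestricted. Fix $\lambda=(\lambda_1,\dots,\lambda_M)$ in the box $\mathcal B=\prod_{k=1}^M[2k,2k+1]$. We first recall Duarte's solution of the inverse spectral problem on a tree \cite{Duarte}. Given weights $w_k>0$ of sum $1$, write
\begin{equation}\label{fraction}
\Bigl(\sum_{k=1}^M\frac{w_k}{x-\lambda_k}\Bigr)^{-1}=x-B_0-\sum_{l=1}^{M-1}\frac{\nu_l}{x-\mu_l},
\end{equation}
where $\mu_1<\dots<\mu_{M-1}$ and $\nu_l>0$. Divide the poles into consecutive groups, one for each child $\beta$ of the root, with as many poles as its subtree has sites. Let $t_\beta$ be the square root of the sum of the $\nu_l$ in that group. Then repeat the construction in the subtree, with the points $\mu_l$ and the weights $\nu_l/t_\beta^2$.

By the Schur complement formula, the resulting Hamiltonian on the comb satisfies $(0|(x-H)^{-1}|0)=\sum_kw_k/(x-\lambda_k)$. It is therefore $O\operatorname{diag}(\lambda)O^{\mathsf T}$, where $O=O(w)$ is orthogonal and $O_{0k}=\sqrt{w_k}$. The eigenvalues being simple, $O(w)$ is continuous in $w$.

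For $z\in S^{2M-1}$ and $\epsilon>0$, set
\begin{equation}
w_k(z)=\frac{|z_k|^2+\epsilon}{1+M\epsilon}.
\end{equation}
The map $z\mapsto O(w(z))\,z$ from the sphere to itself is continuous and odd. By the Borsuk--Ulam theorem \cite{Degree}, every such map is onto, so it takes any prescribed value $c$. Let $\epsilon\to0$ along a sequence on which $z$ and $O$ converge. In the limit, $O\operatorname{diag}(\lambda)O^{\mathsf T}$ is still a Hamiltonian on the comb, $O_{0k}=|z_k|$ and $Oz=c$. Writing $z_k=\zeta_k|z_k|$ with $|\zeta_k|=1$, we have
\begin{equation}\label{zeta}
c=O\operatorname{diag}(\zeta)O^{\mathsf T}|0).
\end{equation}
We must now choose $\lambda$ so that $\zeta_k=e^{-\ii T\lambda_k}$.

The conditions just obtained on $(c,\lambda,O,\zeta)$ are semialgebraic, and they can be met for every $(c,\lambda)\in S^{2M-1}\times\mathcal B$. We use two standard facts \cite{Dries}: a semialgebraic surjection has a semialgebraic section, and a semialgebraic map is continuous on each piece of some finite semialgebraic partition of its domain. Choose such a section $O(c,\lambda),\zeta(c,\lambda)$ and such a partition. Refine the partition so that each $\operatorname{Im}\zeta_k$ has a constant sign ($+$, $0$ or $-$) on each piece. Let $Q_1,\dots,Q_L$ be real polynomials whose signs determine the pieces.

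For fixed $c$, the product of those $Q_l(c,\cdot)$ that are not identically zero is a nonzero polynomial in $\lambda$, of degree bounded independently of $c$. A nonzero polynomial has no zero on some closed cube in $\mathcal B$, and the same cube serves for all nearby polynomials. The normalized polynomials of bounded degree form a compact set. We can therefore find a cube $\mathcal Q\subset\mathcal B$, of half-side $\rho>0$ independent of $c$, on which every $Q_l(c,\cdot)$ has a constant sign. Thus $\{c\}\times\mathcal Q$ lies in a single piece. On $\mathcal Q$ we may consequently write $\zeta_k=e^{-\ii\theta_k(\lambda)}$, with $\theta_k$ continuous and $|\theta_k|\le\pi$.

Take $T=2\pi/\rho$, and choose $m\in\mathbb Z^M$ such that $2\pi m/T$ is within $\pi/T$ of the center of $\mathcal Q$ in each coordinate. The continuous map
\begin{equation}
\lambda\longmapsto\frac{2\pi m+\theta(\lambda)}{T}
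\end{equation}
sends $\mathcal Q$ into itself, so it has a fixed point by Brouwer's theorem. There $e^{-\ii T\lambda_k}=\zeta_k$, and (\ref{zeta}) says that $O\operatorname{diag}(\lambda)O^{\mathsf T}$ generates $c$. Hence $\tau(c)\le4\pi M/\rho$ for all $c$, which proves (III).

When the output is a probability distribution on the hypotenuse, optimal couplings can be written down, and no magnetic field is needed. Let $p_k$ be the probability required at $(k,N-k)$, and define
\begin{equation}
h_{k,N-k}=p_k\binom Nk^{-1},\qquad h_{i,j}=h_{i+1,j}+h_{i,j+1},
\end{equation}
so that $h_{0,0}=1$. With $n=i+j$, take $B_{i,j}=0$ and
\begin{align}
I_{i,j}&=\frac12\sqrt{i(N+1-n)\,\frac{h_{i,j}}{h_{i-1,j}}},\nonumber\\
J_{i,j}&=\frac12\sqrt{j(N+1-n)\,\frac{h_{i,j}}{h_{i,j-1}}},\label{explicit}
\end{align}
both being zero if $h_{i,j}=0$. Up to signs, these are the couplings of \cite{MTVZ}, reweighted as in Doob's conditioning of a random walk on its endpoint.

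The vectors
\begin{equation}
u_n=\sum_{i+j=n}\sqrt{\tbinom ni h_{i,j}}\;|i,j)
\end{equation}
satisfy $Hu_n=b_{n+1}u_{n+1}+b_nu_{n-1}$. The first term is checked with $n\binom{n-1}{i-1}=i\binom ni$ and $n\binom{n-1}{i}=j\binom ni$, and the second with these identities and the recurrence for $h$. As for $H^0$, it follows that $W=N$ and that the output at $T=\pi$ is $u_N=\sum_k\sqrt{p_k}\,|k,N-k)$. All the couplings are positive if all the $p_k$ are.

The symmetric binomial output of \cite{MTVZ} corresponds to $h_{i,j}=2^{-n}$. The uniform output corresponds to $h_{i,j}=i!\,j!/(n+1)!$, that is, to
\begin{equation}
I_{i,j}=\frac i2\sqrt{\frac{N+1-n}{n+1}},\qquad J_{i,j}=\frac j2\sqrt{\frac{N+1-n}{n+1}}.
\end{equation}

In summary, static Hamiltonians of the form (\ref{ham}) generate every one-excitation state from the apex. The least time at a given spectral width has been found exactly for all real states, and to within a factor $1+1/N$ for all states on the hypotenuse. The proofs of (I) and (II) use only that the lattice is bipartite and has a spanning tree of shortest paths with all its leaves at distance $N$. They hold unchanged on the simplex $i_1+\dots+i_d\le N$ in any dimension, the parent of a site being obtained by lowering its last nonzero coordinate. For $d=1$, they show that every real state with a nonzero last amplitude is generated by a chain with the linear spectrum (\ref{chain}), as was sought numerically in \cite{Kay2}. The proof of (III) applies to any connected graph and any input site. It gives no useful estimate of the time, however, and we have not decided whether $\tau(c)=O(N)$ for the states whose phases violate (\ref{sectors}).

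\end{document}
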